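# A short proof of exponential relaxation for the Nosé–Hoover thermostat under Brownian heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog proved that the Nosé–Hoover thermostat under Brownian heating converges exponentially fast in weighted total variation, for a class of potentials that includes Lennard-Jones interactions. We give a short proof that needs neither his piecewise Lyapunov function nor control theory. The main observation is that negative friction expands phase-space volume at exactly the rate at which it increases $\beta H$. The proof works under a weaker hypothesis on the potential. It also raises the threshold for the exponent of the weight from $0.427\beta$ to the optimal value $\beta$.

## 1. Introduction

Fix $a,\beta,\gamma>0$ and a positive diagonal $n\times n$ mass matrix $M$. Here $n$ is the number of particles times the space dimension. Put $\sigma^2=2\gamma/\beta$, $v=M^{-1}p$ and $K=p\cdot v$. We study the process $X_t=(q_t,p_t,\xi_t)$, also called adaptive Langevin dynamics, given by

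$$
dq=v\,dt,\qquad dp=-(\xi p+\gamma v+\nabla U(q))\,dt+\sigma\,dB,\qquad a\,d\xi=(K-n/\beta)\,dt. \tag{1}
$$

The potential $U:\mathbb R^n\to[0,\infty]$ satisfies the following conditions.

* **(U1)** $\mathcal O=\{U<\infty\}$ is nonempty, open and connected, $U\in C^\infty(\mathcal O)$, and $\int_{\mathcal O}e^{-\beta U}<\infty$.
* **(U2)** The sets $\{U\le j\}$, $j<\infty$, are compact subsets of $\mathcal O$.
* **(U3)** As $U\to\infty$, we have $|\nabla U|\to\infty$ and $|\nabla^2U|/|\nabla U|^2\to0$.

The *normal* potentials of [H] satisfy (U3) with $|\nabla U|^\zeta$ in the denominator, for some $\zeta\in(1,2)$, which is a stronger condition. Condition (U2) is the compactness hypothesis of [H], with the convention, implicit there, that $U\to\infty$ at $\partial\mathcal O$. Without that convention the process could leave $\mathcal O$.

On $\mathcal X=\mathcal O\times\mathbb R^n\times\mathbb R$ define

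$$
H=\tfrac12K+U+\tfrac a2\xi^2,\qquad \mu(dx)=\mathcal Z^{-1}e^{-\beta H(x)}\,dx ,
$$

where $\mathcal Z$ makes $\mu$ a probability measure. Let $P_t$ be the semigroup of (1) and $L$ its generator. For a weight $W>0$, set

$$
\rho_W(\nu_1,\nu_2)=\sup_{|\varphi|\le 1+W}\big(\nu_1(\varphi)-\nu_2(\varphi)\big).
$$

**Theorem.** *Assume (U1)–(U3).*

*(a) The measure $\mu$ is the unique invariant probability measure of (1).*

*(b) Let $0<\epsilon<\beta_0<\beta$. There are $W\in C^\infty(\mathcal X)$ and $C,\eta>0$ such that $e^{(\beta_0-\epsilon)H}\le W\le e^{(\beta_0+\epsilon)H}$ on $\mathcal X$, $\mu(W)<\infty$, and*

$$
\rho_W(\nu P_t,\mu)\le Ce^{-\eta t}\rho_W(\nu,\mu)
$$

*for all $t\ge0$ and all probability measures $\nu$ with $\nu(W)<\infty$.*

### Previous results

For normal potentials and $\beta_0<\beta/(8D_{\max}^2)\approx0.427\beta$, this is the main theorem of Herzog [H]. Here $D_{\max}$ is the maximum of Dawson's integral. His proof adds three correctors to $\beta_0H$, one of them built from Dawson's integral, and joins them with cutoffs depending on a hierarchy of parameters. It then solves a control problem to find the supports of the transition probabilities, and applies Harris' theorem.

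Guillin, Lu, Nectoux and Wu [GLNW] modify Herzog's Lyapunov function to study quasi-stationary distributions. Leimkuhler, Sachs and Stoltz [LSS] prove exponential decay in $L^2(\mu)$ for smooth potentials satisfying, among other conditions, $|\nabla^2U|\le C(1+|\nabla U|)$. This excludes Lennard-Jones interactions. Brigati, Lörler and Wang [BLW] obtain sharper $L^2$ rates. I know of no proof of Herzog's theorem that avoids his construction.

### What is new

The Lyapunov construction is replaced by a volume estimate. The difficult region is where $\xi=-R$ is very negative and the momenta are moderate. There $e^{\lambda\beta H}$ grows like $e^{\lambda nRt}$. But friction $-R$ expands volume in $(q,p)$ by the factor $e^{nRt}$, whatever the potential. So the momenta stay moderate with probability at most about $e^{-nRt}$, and this outweighs the growth for every $\lambda<1$. The support theorem, the control problem and Harris' theorem are replaced by a short compactness argument.

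Besides weakening the Hessian condition, the proof settles the question in [H, Section 2] of whether the threshold $0.427\beta$ is optimal. The optimal threshold is $\beta$. It cannot be larger, since $W\ge e^{\beta H}$ forces $\mu(W)=\infty$. Our $W$ is comparable to a time average of an explicit function, and we do not claim a pointwise bound on $LW$.

Several ingredients are borrowed.

* Proving a drift estimate over a fixed time and deducing compactness is the strategy of Rey-Bellet and Thomas [RT].
* The multiplier in Lemma 1 regularizes the function $p\cdot\nabla U/|\nabla U|^2$ of Herzog and Mattingly [HeM].
* The term $\xi_-^2$ in (9) is the simplest corrector of [H].
* Using connectedness and full support of $\mu$ in place of controllability is a known device; see [D] and [HaM].

No result of [H] is used.

## 2. Preliminaries

Throughout, $x=(q,p,\xi)$ is the starting point and $\xi_-=\max(-\xi,0)$. Positive constants $c,C$ may change from line to line but never depend on $x$.

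**Martingale bounds.** For a continuous local martingale $N$ with $N_0=0$, write $\mathcal E(N)=e^{N-\langle N\rangle/2}$. Then $\mathbf E\,\mathcal E(N)_t\le1$. For $y,b>0$ and real $m$,

$$
\mathbf P\Big(\sup_{t\le1}|N_t|\ge y,\ \langle N\rangle_1\le b\Big)\le2e^{-y^2/(2b)}, \tag{2}
$$

$$
\mathbf E\big[\mathcal E(N)_1^m;\ \langle N\rangle_1\le b\big]\le e^{|m^2-m|b/2}. \tag{3}
$$

The first is the usual exponential martingale inequality. The second follows from $\mathcal E(N)^m=\mathcal E(mN)e^{(m^2-m)\langle N\rangle/2}$.

**Energy balance.** A direct computation gives

$$
\beta LH=-n\xi-\beta\gamma|v|^2+\gamma\operatorname{tr}M^{-1}.
$$

Thus $|LH|\le C(1+H)$. Since $H$ has compact sublevel sets, (1) has a unique global solution in $\mathcal X$. Put

$$
I_t=\int_0^tK_s\,ds,\qquad N_t=\beta\sigma\int_0^tv_s\cdot dB_s .
$$

Then $cI_t\le\langle N\rangle_t\le CI_t$, and

$$
\begin{aligned}
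\xi_t&=\xi+(I_t-nt/\beta)/a,\\
\beta\big(H(X_t)-H(x)\big)&=N_t-\tfrac12\langle N\rangle_t-n\int_0^t\xi_s\,ds+\gamma t\operatorname{tr}M^{-1}.
\end{aligned} \tag{4}
$$

In particular $\xi_s\ge\xi-C$ for $s\le1$. Hence, for $0<\lambda\le1$ and $t\le1$,

$$
e^{\lambda\beta(H(X_t)-H(x))}\le C\,\mathcal E(\lambda N)_t\,\exp\big(-c\lambda(1-\lambda)I_t-\lambda nt\xi\big). \tag{5}
$$

Taking expectations gives

$$
P_te^{\lambda\beta H}\le Ce^{\lambda\beta H+n|\xi|}\qquad(t\le1). \tag{6}
$$

**Two classical facts.** Both theorems quoted below apply to non-explosive stochastic differential equations with smooth coefficients on an open subset of Euclidean space.

*Invariance.* By Echeverría's theorem [EK, Theorem 4.9.17], a probability measure $\mu$ is invariant if $\mu(Lf)=0$ for all $f\in C_c^\infty$. Write $L=Y+\frac\gamma\beta(\Delta_p-\beta v\cdot\nabla_p)$. The second term is $\mu$-symmetric and annihilates constants. The vector field $Y$ satisfies $\operatorname{div}Y=-n\xi=\beta YH$, so $\operatorname{div}(e^{-\beta H}Y)=0$. Hence $\mu$ is invariant.

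*Smoothing.* Suppose that the noise fields and their iterated brackets with the drift and noise fields span the tangent space everywhere. Then Hörmander's theorem [Hö, IK] gives, for $t>0$, a transition density $\pi_t(x,y)$ that is jointly continuous in $(x,y)$. If $Y_0$ is the drift of (1), then

$$
[\partial_{p_j},Y_0]=\frac{1}{M_{jj}}\partial_{q_j}-\Big(\xi+\frac\gamma{M_{jj}}\Big)\partial_{p_j}+\frac{2p_j}{aM_{jj}}\partial_\xi,\qquad
[\partial_{p_j},[\partial_{p_j},Y_0]]=\frac2{aM_{jj}}\partial_\xi .
$$

So the theorem applies. By Scheffé's lemma, $P_tf$ is continuous for every bounded Borel $f$ and $t>0$.

## 3. Paths with little kinetic energy are rare

**Proposition.** *For all $A>0$ and $0<r<1$,*

$$
e^{-rn\xi}\,\mathbf P_x(I_1\le A)\longrightarrow0\qquad\text{as }H(x)\to\infty .
$$

Fix $h>0$ with $1-4h>r$. Constants in this section may depend on $A$ and $h$, but not on the parameter $\Lambda\ge1$ unless indicated. Define

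$$
\omega(\Lambda)=\sup_{\mathcal O}\frac{|\nabla^2U|}{\Lambda^2+|\nabla U|^2},\qquad
T=\inf\{s\ge0:\ |\nabla U(q_s)|\le\Lambda,\ K_s\le\Lambda\}.
$$

By (U2) and (U3), $\omega(\Lambda)\to0$ as $\Lambda\to\infty$. By (4), $|\xi_s-\xi|\le C$ whenever $s\le1$ and $I_s\le A$.

The first lemma says that a path with $I_1\le A$ soon reaches a point of moderate force. The second is the volume estimate, started from such a point.

**Lemma 1.** *There is $\Lambda_0$ such that, for $\Lambda\ge\Lambda_0(1+|\xi|)$,*

$$
\mathbf P_x(I_1\le A,\ T>h)\le2e^{-c\Lambda^2}.
$$

*Proof.* Let $\Phi=\nabla U/(\Lambda^2+|\nabla U|^2)$, so that $|\Phi|\le1/\Lambda$ and $|D\Phi|\le3\omega(\Lambda)$. Let $\chi(s)=s(h-s)$. Itô's formula for $\chi(s)\,p_s\cdot\Phi(q_s)$, which vanishes at $s=0$ and $s=h$, gives

$$
\sigma\int_0^h\chi\,\Phi\cdot dB=\int_0^h\chi\,\nabla U\cdot\Phi\,ds+\int_0^h\Big[\chi(\xi_sp+\gamma v)\cdot\Phi-\chi'p\cdot\Phi-\chi\,p\cdot(D\Phi)v\Big]ds .
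$$

Before time $T$, either $|\nabla U|>\Lambda$ or $K>\Lambda$. In both cases $\nabla U\cdot\Phi\ge\frac12-K/\Lambda$. On the event in question we also have $\int_0^h(|p|+|p|^2)\,ds\le C$. So on that event the right side is at least

$$
\frac{h^3}{12}-C\Big(\frac{1+|\xi|}\Lambda+\omega(\Lambda)\Big)\ge\frac{h^3}{24},
$$

provided $\Lambda_0$ is large. The left side has quadratic variation at most $\sigma^2\Lambda^{-2}$. Now apply (2). ∎

**Lemma 2.** *There is $\Lambda_1$ such that, if $\Lambda\ge\Lambda_1$, $|\nabla U(q)|\le\Lambda$ and $\xi=-R<0$, then*

$$
\mathbf P_x(I_{1-h}\le A)\le C\Lambda^{4n}e^{-(1-4h)nR}.
$$

*Proof.* Let $E=\{I_{1-h}\le A\}$ and $\tau=\Lambda^{-2}$. We may assume $\tau\le h$.

*Step 1: freeze the thermostat, and switch off the force until time $\tau$.* The function $\ell=(\Lambda^2+|\nabla U|^2)^{-1/2}$ satisfies $|\nabla\ell|\le\omega(\Lambda)$. If $s\le\tau$ and $I_s\le A$, then $\int_0^s|v|\le C/\Lambda$ by Cauchy–Schwarz. So, for large $\Lambda$,

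$$
\ell(q_s)\ge\frac{2^{-1/2}-C\omega(\Lambda)}{\Lambda}\ge\frac1{2\Lambda},
$$

and therefore $|\nabla U(q_s)|\le2\Lambda$. It follows that

$$
u_s=\sigma^{-1}\mathbf 1_{\{I_s\le A\}}\big[(\xi_s-\xi)p_s+\gamma v_s+\mathbf 1_{\{s\le\tau\}}\nabla U(q_s)\big]
$$

satisfies $\int_0^1|u_s|^2ds\le C$ almost surely.

Let $Z=\mathcal E(\int u\cdot dB)_1$ and $d\mathbf Q=Z\,d\mathbf P_x$. By Girsanov's theorem, $\tilde B=B-\int u\,ds$ is a $\mathbf Q$-Brownian motion on $[0,1]$. On $E$, up to time $1-h$, we have

$$
dq=M^{-1}p\,ds,\qquad dp=\big(Rp-\mathbf 1_{\{s>\tau\}}\nabla U(q)\big)ds+\sigma\,d\tilde B . \tag{7}
$$

Hölder's inequality and (3) give

$$
\mathbf P_x(E)=\mathbf E_{\mathbf Q}[Z^{-1};E]\le\big(\mathbf E_xZ^{1-1/h}\big)^h\,\mathbf Q(E)^{1-h}\le C\,\mathbf Q(E)^{1-h}. \tag{8}
$$

*Step 2: a bounded density at time $\tau$.* On $[0,\tau]$ equation (7) is linear, so it can be solved from $(q,p)$ on the whole probability space. Its value $G$ at time $\tau$ is Gaussian under $\mathbf Q$, and its $n$ position–momentum pairs are independent.

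Let $g(s)=(e^{Rs}-1)/R$. Up to its mean and constant factors, the $j$-th pair is $\int_0^\tau(g,\,1+Rg)(\tau-s)\,d\tilde B^j_s$. The covariance determinant of this vector is the Gram determinant of $g$ and $1$ in $L^2(0,\tau)$. Since $g'\ge1$, it equals

$$
\frac12\int_0^\tau\!\!\int_0^\tau\big(g(s)-g(s')\big)^2ds\,ds'\ge\frac{\tau^4}{12}.
$$

So $G$ has a density bounded by $C\tau^{-2n}=C\Lambda^{4n}$.

*Step 3: volume expansion.* Condition on the path $w=(\tilde B_s-\tilde B_\tau)_{\tau\le s\le1}$, which is independent of $G$ under $\mathbf Q$. After time $\tau$, equation (7) is an ordinary differential equation for $(q,p-\sigma w)$, and its vector field has divergence $nR$. By Liouville's formula, the solution map from time $\tau$ to time $s$ has Jacobian $e^{nR(s-\tau)}$ on the open set where it is defined. It is injective, and on $E$ it sends $G$ to $(q_s,p_s)$. Therefore, for Borel $S\subset\mathbb R^{2n}$ and $\tau\le s\le1-h$,

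$$
\mathbf Q\big(E,\ (q_s,p_s)\in S\big)\le C\Lambda^{4n}e^{-nR(s-\tau)}\operatorname{vol}(S).
$$

On $E$ we have $|q_s-q|\le C$ for all $s\le1-h$. We also have $K_s\le2A/h$ for a set of times $s\in[1-2h,1-h]$ of measure at least $h/2$. These two inequalities define a set $S$ whose volume is finite and does not depend on $x$. Integrating over $s\in[1-2h,1-h]$ gives

$$
\tfrac h2\,\mathbf Q(E)\le C\Lambda^{4n}e^{-(1-3h)nR}.
$$

The lemma follows from (8), since $(1-h)(1-3h)\ge1-4h$. ∎

*Proof of the Proposition.* Take a sequence of starting points with $H(x)\to\infty$. By passing to subsequences, it is enough to treat three cases.

*Case $\xi\to+\infty$.* The claim is trivial.

*Case $\xi\to-\infty$.* Take $\Lambda=\xi^2$. On $\{T\le h,\ I_T\le A\}$ we have $|\nabla U(q_T)|\le\Lambda$ and $\xi_T\le\xi+A/a<0$. Lemma 1, the strong Markov property at $T$, and Lemma 2 give

$$
\mathbf P_x(I_1\le A)\le2e^{-c\xi^4}+C|\xi|^{8n}e^{-(1-4h)n|\xi|}=o(e^{rn\xi}).
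$$

*Case $\xi$ bounded.* Fix a large $\Lambda$. On $\{I_1\le A,\ T\le h\}$ we have $H(X_T)\le C_\Lambda$ by (U3), and $\langle N\rangle_1\le C$. So (4) gives $N_T\le C_\Lambda-\beta H(x)$ on this event. By (2), its probability tends to $0$. Lemma 1 then gives $\limsup\mathbf P_x(I_1\le A)\le2e^{-c\Lambda^2}$. Let $\Lambda\to\infty$. ∎

## 4. The weight

Fix $0<\epsilon<\beta_0<\beta$. Choose $\delta\in(0,\epsilon)$ with $\beta_1:=\beta_0+\delta<\beta$, and set

$$
V=\exp\Big(\beta_0H+\frac{\delta a}2\xi_-^2\Big),\qquad\text{so that}\quad e^{\beta_0H}\le V\le e^{\beta_1H}. \tag{9}
$$

**Lemma 3.** *For every $\kappa>0$ there is $C_\kappa$ such that $P_1V\le\kappa V+C_\kappa$.*

*Proof.* By (6), $P_1V$ is locally bounded. So it suffices to show that $P_1V/V\to0$ as $H\to\infty$. Let $\lambda=\beta_0/\beta$. If $\xi_1\ge\xi+y$ for a real number $y$, then $(\xi_1)_-^2\le(\xi_--y)^2$. In that case (5) gives

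$$
\frac{V(X_1)}{V(x)}\le C_y\,\mathcal E(\lambda N)_1\exp\big(-cI_1-\lambda n\xi-\delta ay\,\xi_-\big). \tag{10}
$$

Let $A\ge n/\beta+n/\delta$ and split the expectation into two parts.

On $\{I_1>A\}$, equation (4) allows $y=n/(\delta a)$. The exponent in (10) is then at most $-cA$. So this event contributes at most $Ce^{-cA}$, with $C,c$ independent of $A$.

On $\{I_1\le A\}$, take $y=-n/(a\beta)$, which (4) always allows. The exponent is then at most $-\lambda'n\xi$, where $\lambda'=\beta_0/\beta$ if $\xi\ge0$ and $\lambda'=\beta_1/\beta$ if $\xi<0$. Fix $\theta\in(\beta_1/\beta,1)$. By Hölder's inequality and (3), this event contributes at most

$$
C_A\Big(e^{-(\lambda'/\theta)n\xi}\,\mathbf P_x(I_1\le A)\Big)^\theta .
$$

This tends to $0$ by the Proposition, because both values of $\lambda'/\theta$ lie in $(0,1)$.

Thus $\limsup_{H\to\infty}P_1V/V\le Ce^{-cA}$. Let $A\to\infty$. ∎

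The Theorem also concerns short times, so we average $V$ in time.

**Lemma 4.** *The function $\bar V=\int_0^1P_sV\,ds\ge1$ is continuous, tends to infinity with $H$, and satisfies*

$$
P_1\bar V\le\kappa\bar V+C_\kappa\quad(\kappa>0),\qquad P_t\bar V\le C\bar V\quad(0\le t\le1). \tag{11}
$$

*There is a smooth $W$ with $e^{(\beta_0-\epsilon)H}\le W\le e^{(\beta_0+\epsilon)H}$ and $c\bar V\le1+W\le C\bar V$.*

*Proof.* The first inequality in (11) follows by applying $P_s$ to Lemma 3 and integrating in $s$. The second follows from $P_t\bar V=\int_t^{1+t}P_sV\,ds\le\bar V+P_1\bar V$.

The functions $\int_0^1P_s(V\wedge j)\,ds$ are continuous. Since $0\le V-V\wedge j\le j^{1-\beta/\beta_1}e^{\beta H}$, inequality (6) shows that they converge locally uniformly as $j\to\infty$. So $\bar V$ is continuous.

By (6), $N$ is a true martingale on $[0,1]$. So $|LH|\le C(1+H)$ and Gronwall's inequality give $P_s(1+H)\ge e^{-Cs}(1+H)$. By Jensen's inequality, $P_sV\ge\exp(\beta_0e^{-Cs}H-\beta_0)$. Integrate this over small $s$ for a lower bound, and use (6) for an upper bound:

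$$
c\,e^{(\beta_0-\delta)H}\le\bar V\le Ce^{(\beta_0+\delta)H+n|\xi|}.
$$

By a partition of unity, choose a smooth $F$ with $|F-\log\bar V|\le1$. Since $\delta<\epsilon$ and $|\xi|\le\sqrt{2H/a}$, we have $|F-\beta_0H|\le\epsilon H$ outside a compact set. Let $\phi\in C_c^\infty(\mathcal X;[0,1])$ equal $1$ on that set. Then $W=\exp\big(\phi\beta_0H+(1-\phi)F\big)$ has the required properties. ∎

## 5. Proof of the Theorem

Let $\mathcal B$ be the Banach space of complex Borel functions with $\|f\|=\sup|f|/\bar V<\infty$. Iterating (11) with $\kappa=\frac12$ gives

$$
P_j\bar V\le2^{-j}\bar V+C\qquad(j\in\mathbb N). \tag{12}
$$

By invariance, $\mu(\bar V\wedge m)\le\mu\big((2^{-j}\bar V+C)\wedge m\big)$. Letting $j\to\infty$ and then $m\to\infty$ shows that $\mu(\bar V)<\infty$. Hence $\mu(W)<\infty$, and $\mathcal B_0=\{f\in\mathcal B:\mu(f)=0\}$ is a closed invariant subspace.

*The operator $P_2$ is compact.* Let $D=\{H\le m\}$. The operator $\mathbf 1_DP_1\mathbf 1_D$ has a continuous kernel on the compact set $D\times D$, so it is compact by the Arzelà–Ascoli theorem. By (11), as $m\to\infty$,

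$$
\|P_1-\mathbf 1_DP_1\|=\sup_{D^c}P_1\bar V/\bar V\to0 .
$$

So $P_2$ is the norm limit of the compact operators $\mathbf 1_DP_1\mathbf 1_DP_1$.

*Its spectral radius on $\mathcal B_0$ is less than $1$.* Otherwise, by compactness, $P_2f=zf$ for some nonzero $f\in\mathcal B_0$ and some $|z|\ge1$. Then $|f|\le P_{2j}|f|$ for all $j$, so $f$ is bounded by (12). Hence $f=z^{-1}P_2f$ is continuous. Expanding the square and using invariance gives

$$
\iint|f(y)-zf(x)|^2\,\pi_2(x,y)\,dy\,\mu(dx)=(1-|z|^2)\,\mu(|f|^2)\le0 .
$$

The integrand is continuous and $\mu$ has a positive density. So $f(y)=zf(x)$ whenever $\pi_2(x,y)>0$.

Given $x$, pick $y$ with $\pi_2(x,y)>0$. Then $\pi_2(x',y)>0$ for all $x'$ near $x$, so $f(x')=f(y)/z=f(x)$. Thus $f$ is locally constant. As $\mathcal X$ is connected and $\mu(f)=0$, we get $f=0$, a contradiction.

*Conclusion.* The spectral radius formula and the second inequality in (11) give $C,\eta>0$ such that

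$$
\|P_tf-\mu(f)\|\le Ce^{-\eta t}\|f\|\qquad(f\in\mathcal B,\ t\ge0). \tag{13}
$$

If $\nu$ is an invariant probability measure and $f$ is bounded, then $\nu(f)=\nu(P_tf)\to\mu(f)$ by bounded convergence. This proves (a).

For (b), take $W$ from Lemma 4 and let $|\varphi|\le1+W$. Since $1+W$ and $\bar V$ are comparable, (13) gives $|P_t\varphi-\mu(\varphi)|\le Ce^{-\eta t}(1+W)$. Therefore

$$
(\nu P_t-\mu)(\varphi)=(\nu-\mu)\big(P_t\varphi-\mu(\varphi)\big)\le Ce^{-\eta t}\rho_W(\nu,\mu).
$$

Taking the supremum over $\varphi$ proves (b). ∎
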